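# Spectral projectors in nearly matrix multiplication time: a short proof by trace correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobczyk, Mladenović and Luisier proved that a spectral projector of a Hermitian definite pencil can be computed to forward error $\epsilon$, in floating point and in nearly matrix multiplication time, without knowing the spectral gap. We give a short, elementary proof of their theorem, with a deterministic algorithm and stronger bounds. The algorithm is Niklasson's trace-correcting iteration with the polynomials $x^2$ and $2x-x^2$. Its convergence follows from a one-variable inequality, and its rounding errors from a linear recurrence. The only imported result is the stability of fast matrix multiplication.

## 1. Introduction

Norms are spectral norms and logarithms are to base 2. Let $H,S\in\mathbb C^{n\times n}$ be Hermitian, with $S$ positive definite and $\|H\|,\|S^{-1}\|\le1$. The eigenvalues $\lambda_1\le\dots\le\lambda_n$ of the pencil $(H,S)$ are those of the Hermitian matrix
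$$G=S^{-1/2}HS^{-1/2},\qquad \|G\|\le\|S^{-1}\|\le 1 .$$
Fix $1\le k<n$ with $g=\lambda_{k+1}-\lambda_k>0$, and put $\kappa=\|S\|\|S^{-1}\|$. Let $E$ be the orthogonal spectral projector of $G$ for $\lambda_1,\dots,\lambda_k$. The spectral projector of the pencil, that is, of $S^{-1}H$, is
$$\Pi=S^{-1/2}ES^{1/2}.$$

### Model

We use the floating point model of [1]. Each operation has relative error at most $u$, which corresponds to $\log(1/u)$ bits of precision. Comparisons and scalings by powers of two are exact, and overflow and underflow are ignored. As in [1], the algorithm may raise its precision as it runs, and inputs are rounded to the current precision.

We import one result [2], in the form used in [1, 3, 5].

> **Stable multiplication.** For each $\eta>0$ there is an integer $c\ge1$ such that $n\times n$ matrices can be multiplied in $O(T_{\rm MM}(n))$ floating point operations, where $T_{\rm MM}(n)=n^{\omega+\eta}$, with
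> $$\|\mathrm{fl}(AB)-AB\|\le n^cu\,\|A\|\|B\|.$$

Here $\omega$ is the exponent of matrix multiplication.

### Result

**Theorem.** *Let*
$$R=\log n\cdot\log(4/g)+\log\kappa+\log\log(4/\epsilon).$$
*There is a deterministic algorithm which, given only $H$, $S$, $k$ and $\epsilon\in(0,1)$, returns $Y$ with $\|Y-\Pi\|\le\epsilon$. It performs $O(R\,T_{\rm MM}(n))$ floating point operations with $\log(1/\epsilon)+O(R)$ bits of precision.*

For the $k$ largest eigenvalues, apply the theorem to $(-H,S)$.

The main theorem of [1] (Theorem 1.1) gives the same accuracy with probability $1-1/n$, using
$$O\Big(T_{\rm MM}(n)\big(\log\tfrac ng\log\tfrac1g+\log(n\kappa)\log\kappa+\log\log\tfrac{\kappa}{\epsilon g}\big)\Big)$$
operations and
$$O\Big(\log n\,\big(\log^4\tfrac ng+\log^4(n\kappa)+\log^3\tfrac1{\epsilon g}\log\tfrac\kappa{\epsilon g}\big)\Big)$$
bits. Logarithmic factors in these bounds are read as at least 1, as in [1, §3.4]. Both bounds dominate ours term by term, so our theorem implies theirs in full.

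### Previous proofs

The proof in [1] first locates the gap and then evaluates a matrix sign function. It uses:

- fast inversion and a new stability analysis of fast Cholesky factorization;
- Gaussian perturbations and Wegner's estimate;
- eigenvalue counting and a condition number estimator;
- the pseudospectral analysis of Newton's sign iteration by Banks, Garza-Vargas, Kulkarni and Srivastava [3].

Sobczyk [4] later gave deterministic algorithms for gaps, condition numbers and projectors. They rest on a stability analysis of Schönhage's tridiagonal reduction, on fast QR factorization, and on the Bini–Pan tridiagonal eigenvalue algorithm.

For $S=I$, Shah [5] analyzed the Newton–Schulz sign iteration in finite precision and obtained randomized diagonalization with nearly optimal precision. Demmel, Dumitriu and Schneider [6] diagonalize definite pencils using structured pseudospectral shattering.

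### What is new

Our proof uses none of these tools. It never locates the gap, factors a matrix, or estimates a condition number, and it needs no perturbation theory for eigenvalues or eigenvectors.

The iteration itself is known. The two polynomials were proposed by Mazziotti [7]. Choosing between them by the trace is Niklasson's SP2 method [8], and [9] treats the case $S\ne I$. We start it with Schulz's iteration for the inverse [10].

It is also well known that SP2 first widens the gap and then converges quadratically, that its cost grows logarithmically in $1/g$, and that traces give a stopping test; see [11, 12]. We are not aware of an earlier worst-case bound for the trace rule that covers all spectra and inexact traces. Lemma 1 gives such a bound and is the main new ingredient.

The contribution is the short proof. Determinism alone is not new [4], and we do not claim to improve on the costs in [4, 5] in every regime.

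## 2. Two scalar lemmas

The maps
$$f_-(x)=x^2,\qquad f_+(x)=2x-x^2=1-(1-x)^2$$
are increasing bijections of $[0,1]$. A *state* is a vector $x$ with $1\ge x_1\ge\dots\ge x_n\ge0$, and the maps act on states coordinatewise. Define the *error* and the *excess* of a state by
$$m(x)=\max(x_{k+1},\,1-x_k),\qquad t(x)=\sum_ix_i-k .$$
The error is the $\ell_\infty$ distance from $x$ to the vector of $k$ ones followed by $n-k$ zeros. Clearly
$$|t(x)|\le n\,m(x),\qquad m(f_\pm(x))\le2\,m(x).\tag{1}$$

A *$\delta$-step* applies $f_-$ to a state with $t\ge-\delta/2$, or $f_+$ to a state with $t\le\delta/2$. Put
$$\ell=4+\lceil\log\log n\rceil,\qquad K=2^\ell,$$
so that $16\log n\le K<32\log n$.

**Lemma 1 (convergence).** *Let $y$ be a state with $y_k-y_{k+1}=\gamma>0$, and let $0<\delta\le1/2$. Starting from $(y_1^K,\dots,y_n^K)$, any sequence of $\delta$-steps reaches a state with $m\le\delta$ after at most*
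$$K\log(2/\gamma)+2\lceil\log\log(1/\delta)\rceil$$
*steps.*

*Proof.* We need only consider steps taken from states with $m>\delta$. Write $a=x_{k+1}$ and $b=1-x_k$, so that $m=\max(a,b)$. The reflection $x_i\mapsto1-x_{n+1-i}$, $k\mapsto n-k$ exchanges $f_-$ with $f_+$, $a$ with $b$, and $t$ with $-t$.

If $f_-$ is applied, then $-m/2\le t\le na-b$. Whether $m=a$ or $m=b$, it follows that
$$m\le2na\quad\text{whenever $f_-$ is applied.}\tag{2}$$

*Phase 1: reaching $m\le1/(8n)$.* Measure the gap by
$$\Phi=\int_{x_{k+1}}^{x_k}w(z)\,dz,\qquad w(z)=\big(z(1-z)\big)^{1/K-1}.$$
Since $w=(1-z)w+zw$, we have
$$z^{1/K-1}\le w(z)\le z^{1/K-1}+(1-z)^{1/K-1}.$$
Hence $\Phi\ge K\gamma$ at the start, and $\Phi\le2K$ always. We claim that each step from a state with $m>1/(8n)$ multiplies $\Phi$ by at least $2^{1/K}$. This phase then lasts at most $K\log(2/\gamma)$ steps.

Because $w(z)=w(1-z)$, we may assume that the step applies $f_-$. By (2), the interval of integration lies in $[z_0,1]$, where $z_0=1/(16n^2)$. On $[z_0,1]$ we have
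$$\Big(\frac{1+z}2\Big)^{K-1}\le z.\tag{3}$$
Indeed, the left side is convex, so it suffices to check the endpoints. Equality holds at $z=1$. At $z=z_0$ the left side is at most $2^{-(K-1)/2}\le z_0$, because $K-1\ge8+4\log n$.

By (3),
$$\Big(\frac{2z\,w(z^2)}{w(z)}\Big)^K=2z\Big(\frac2{1+z}\Big)^{K-1}\ge2\qquad(z_0\le z<1).$$
The new value of $\Phi$ is $\int_{x_{k+1}}^{x_k}2z\,w(z^2)\,dz$, so the claim follows.

*Phase 2: quadratic convergence.* Consider two consecutive steps, with successive errors $m,m',m''$. By symmetry, assume that the first applies $f_-$, so that $a'\le m^2$ and $b'\le2m$.

- If the second applies $f_+$, then $m''\le\max(2a',b'^2)\le4m^2$.
- If the second applies $f_-$, then (1) and (2) give $m''\le2m'\le4na'\le4nm^2$.

In both cases $4nm''\le(4nm)^2$. Starting from $4nm\le1/2$, a further $2i$ steps therefore give $m\le2^{-2^i}$. Take $i=\lceil\log\log(1/\delta)\rceil$. ∎

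**Lemma 2 (stopping test).** *Let $x$ be a state and $x'=f_\pm(x)$. If $|t(x)|,|t(x')|\le\theta<1/5$, then $m(x')\le8\theta$.*

*Proof.* Let $\pi_i=1$ if $x_i\ge1/2$, and $\pi_i=0$ otherwise. Since $f_\pm(z)=z\pm z(1-z)$,
$$\sum_i|x_i-\pi_i|\le2\sum_ix_i(1-x_i)=2\,|t(x')-t(x)|\le4\theta .$$
Thus $|\sum_i\pi_i-k|\le5\theta<1$, so exactly $k$ of the $\pi_i$ equal 1. They are the first $k$, because $x$ is sorted. Hence $m(x)\le4\theta$, and (1) finishes the proof. ∎

## 3. The algorithm

Choose a power of two $s$ with
$$\|S\|\le s\le8n\|S\|.$$
Since $\|S\|\le n\max_iS_{ii}\le n\|S\|$, such an $s$ can be read from the binary exponents of $n$ and $\max_iS_{ii}$. Note that $I\preceq S\preceq sI$. Let $\delta$ be the largest power of two with $\delta\le\epsilon/(64ns)$.

For an iteration budget $N$, put
$$L=3N+5+\lceil\log(n/\delta)\rceil,\qquad J=\lceil\log(sL)\rceil,$$
and let $u$ be the largest power of two with
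$$\rho:=40s^2n^cu\le2^{-L-3J}.\tag{4}$$

> **Run$(N)$**, executed with unit roundoff $u$:
>
> 1. Set $P\leftarrow I/s$. Repeat $J$ times: $P\leftarrow2P-PSP$.
> 2. Set $P\leftarrow(P-PHP)/2$.
> 3. For $j=0,1,\dots,N$:
>    - Compute $Y_j\leftarrow PS$ and $\tau_j\leftarrow\operatorname{Re}\operatorname{tr}Y_j-k$.
>    - If $j\ge1$ and $|\tau_{j-1}|,|\tau_j|\le3n\delta$, **return** $Y_j$.
>    - If $j<\ell$ or $\tau_j\ge0$, set $P\leftarrow PSP$. Otherwise set $P\leftarrow2P-PSP$.

The algorithm calls Run$(N)$ for $N=N_0,2N_0,4N_0,\dots$ until a run returns a matrix. Here
$$N_0=\lceil\log s+\log\log(1/\delta)\rceil .$$

## 4. Rounding errors

We compare a run with the exact iteration *that takes the same branches*. Let $X_0=(I-G)/2$. Let $X_{j+1}=f_-(X_j)$ if pass $j$ of step 3 chooses $PSP$, and $X_{j+1}=f_+(X_j)$ otherwise.

The matrices $X_j$ are Hermitian and share the eigenvectors of $G$. Their eigenvalues, listed in the order of $\lambda_1,\dots,\lambda_n$, form a state $x^{(j)}$, and
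$$\|X_j-E\|=m(x^{(j)}),\qquad\operatorname{tr}X_j-k=t(x^{(j)}).$$

**Lemma 3.** *In every pass $j$ of every run,*
$$|\tau_j-t(x^{(j)})|\le\delta/2\qquad\text{and}\qquad\|Y_j-\Pi\|\le s\big(m(x^{(j)})+\delta\big).$$

*Proof.* For any matrix $P$, write $\hat P=S^{1/2}PS^{1/2}$. Then $\|P\|\le\|\hat P\|\le s\|P\|$.

Every update in the algorithm has the form $P\leftarrow\alpha P+\beta PMP$, with $M\in\{S,H\}$, $|\alpha|\le2$ and $|\beta|\le1$. In exact arithmetic it sends $\hat P$ to $F(\hat P)$, where
$$F(Z)=\alpha Z+\beta ZVZ,\qquad V=S^{-1/2}MS^{-1/2}\in\{I,G\}.$$
For the updates $PSP$ and $2P-PSP$, the map $F$ is $f_-$ and $f_+$ respectively.

*One update.* Suppose that $\|X\|\le1$ and $e:=\|\hat P-X\|\le1$. Then $\|P\|\le\|\hat P\|\le2$. The identity
$$\hat PV\hat P-XVX=(\hat P-X)V\hat P+XV(\hat P-X)$$
gives $\|F(\hat P)-F(X)\|\le5e$.

Put $\nu=n^cu$. By (4), $\nu\le1/10$. Entrywise rounding changes a matrix by at most $\sqrt n\,u\le\nu$ times its norm. The update rounds $M$, forms two products, and performs at most one addition. Its total rounding error is therefore at most
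$$\big((1+\nu)^4-1\big)\big(2\|P\|+s\|P\|^2\big)\le5\nu\cdot8s=\rho/s .$$
So the computed result $P'$ satisfies $e':=\|\hat P'-F(X)\|\le5e+\rho$, and hence
$$e'+\rho\le5(e+\rho).\tag{5}$$
We now apply (5) inductively. All the error bounds below are less than 1, so its hypothesis holds throughout.

*Step 1.* Initially $\hat P=S/s$ exactly. The exact iterates of $S/s$ under $f_+$ are $I-(I-S/s)^{2^i}$, and they have norm at most 1. The $J$-th is within $(1-1/s)^{sL}\le2^{-L}$ of $I$. By (4) and (5), at the end of step 1,
$$\|\hat P-I\|+\rho\le5^J\rho+2^{-L}\le2^{1-L}.$$

*Steps 2 and 3.* Restart the comparison from $X=I$, which the map of step 2 sends to $X_0$. Let $P_j$ be the stored matrix at the start of pass $j$, and let $e_j=\|\hat P_j-X_j\|$. By (5) and the choice of $L$,
$$e_j+\rho\le5^{N+1}2^{1-L}\le\delta/(2n).\tag{6}$$

*The trace.* The computed product satisfies $\|Y_j-P_jS\|\le((1+\nu)^2-1)\,2s\le5\nu s$. In particular, $\|Y_j\|\le3s$. Summing the real parts of its diagonal and subtracting $k$ adds an error of at most $2nu(3ns+n)\le8n\nu s$. Since $\operatorname{tr}(P_jS)=\operatorname{tr}\hat P_j$, (6) gives
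$$|\tau_j-t(x^{(j)})|\le ne_j+13n\nu s\le n(e_j+\rho)\le\delta/2 .$$

*The output.* We have $P_jS-\Pi=S^{-1/2}(\hat P_j-E)S^{1/2}$. By (6) again,
$$\|Y_j-\Pi\|\le\sqrt s\,\big(m(x^{(j)})+e_j\big)+5\nu s\le s\big(m(x^{(j)})+\delta\big).\qquad∎$$

## 5. Proof of the theorem

**Correctness.** Suppose that a run returns $Y_j$. By Lemma 3,
$$|t(x^{(j-1)})|,\ |t(x^{(j)})|\le4n\delta\le1/16 .$$
Lemma 2 gives $m(x^{(j)})\le32n\delta$. Lemma 3 then gives $\|Y_j-\Pi\|\le33ns\delta\le\epsilon$.

**Termination.** The state $y=x^{(0)}$ has $y_k-y_{k+1}=g/2$. The first $\ell$ passes square it, so $x^{(\ell)}=(y_1^K,\dots,y_n^K)$. By Lemma 3, every later pass takes a $\delta$-step. Suppose that
$$N\ge N^*:=\ell+K\log(4/g)+2\lceil\log\log(1/\delta)\rceil+1 .$$
By Lemma 1, unless the run has already returned, it reaches a pass $j\le N-1$ with $m(x^{(j)})\le\delta$. By (1) and Lemma 3,
$$|\tau_j|,\ |\tau_{j+1}|\le2n\delta+\delta/2\le3n\delta .$$
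So the run returns by pass $j+1$.

**Cost.** Since $g\le2\|G\|\le2\|S^{-1}\|$, we have $\|S\|\le2\kappa/g$, and so $s\le16n\kappa/g$. Consequently
$$\log s=O(R),\qquad\log(1/\delta)=\log(1/\epsilon)+O(R),\qquad\log\log(1/\delta)=O(R).$$
Thus $N_0$ and $N^*$ are $O(R)$. Every budget used is at most $\max(N_0,2N^*)$. The budgets double, so their sum is also $O(R)$.

For $N\ge N_0$ we have
$$J=O\big(\log s+\log N+\log\log(1/\delta)\big)=O(N).$$
Hence Run$(N)$ performs $O(N)$ matrix products and $O(Nn^2)$ other operations. The total over all runs is $O(R\,T_{\rm MM}(n))$.

Finally, by (4), the precision of each run is
$$\log(1/u)\le L+3J+2\log s+c\log n+7\le\log(1/\epsilon)+O(R).\qquad∎$$

## 6. Remarks

1. **The weight.** The trace rule can shrink the Euclidean gap, because many small coordinates can force a squaring. By (2), during Phase 1 it never squares when the gap reaches below $1/(16n^2)$. The weight $w$ makes squaring expand everywhere above that point. The same two maps govern polarization of the erasure channel, where powers of $z(1-z)$ are standard test functions [13].

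2. **The forced squarings.** The first $\ell$ passes serve only to start $\Phi$ at $K\gamma$. Without them, $w\ge1$ gives $\Phi\ge\gamma$ initially. Lemma 1 therefore holds for unmodified SP2 with $K\log(2K/\gamma)$ in place of $K\log(2/\gamma)$.

3. **The density matrix.** On return, the stored matrix satisfies $\|P_j-S^{-1/2}ES^{-1/2}\|\le\|\hat P_j-E\|\le\epsilon$. So the algorithm also produces the density matrix considered in [1], at no extra cost.

## References

1. A. Sobczyk, M. Mladenović and M. Luisier. Invariant subspaces and PCA in nearly matrix multiplication time. *NeurIPS*, 2024.
2. J. Demmel, I. Dumitriu, O. Holtz and R. Kleinberg. Fast matrix multiplication is stable. *Numer. Math.* 106 (2007), 199–224.
3. J. Banks, J. Garza-Vargas, A. Kulkarni and N. Srivastava. Pseudospectral shattering, the sign function, and diagonalization in nearly matrix multiplication time. *Found. Comput. Math.*, 2022. arXiv:1912.08805.
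4. A. Sobczyk. Deterministic complexity analysis of Hermitian eigenproblems. arXiv:2410.21550.
5. R. Shah. Fast Hermitian diagonalization with nearly optimal precision. arXiv:2408.09880.
6. J. Demmel, I. Dumitriu and R. Schneider. Structured divide-and-conquer for the definite generalized eigenvalue problem. arXiv:2505.21917.
7. D. A. Mazziotti. Linear scaling and the 1,2-contracted Schrödinger equation. *J. Chem. Phys.* 115 (2001), 8305.
8. A. M. N. Niklasson. Expansion algorithm for the density matrix. *Phys. Rev. B* 66 (2002), 155115.
9. A. M. N. Niklasson, V. Weber and M. Challacombe. Non-orthogonal density matrix perturbation theory. arXiv:physics/0501038.
10. G. Schulz. Iterative Berechnung der reziproken Matrix. *Z. Angew. Math. Mech.* 13 (1933), 57–59.
11. A. Kruchinina, E. Rudberg and E. H. Rubensson. Parameterless stopping criteria for recursive density matrix expansions. arXiv:1507.02087.
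12. E. H. Rubensson, E. Jarlebring and G. Lorentzon. Recursive expansion of the matrix step function using polynomials of degree eight. arXiv:2606.24701.
13. S. H. Hassani, K. Alishahi and R. Urbanke. Finite-length scaling for polar codes. *IEEE Trans. Inform. Theory* 60 (2014), 5875–5898.
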